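\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}

\begin{document}

\title[The variational principle for amenable packing entropy]{A short proof of the variational principle for amenable packing entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an action of a countable amenable group on a compact metric space, the packing topological entropy of a Borel set is the supremum of the upper local entropies of the probability measures carried by that set. This theorem of Dou, Zheng and Zhou extends one of Feng and Huang, and both proofs adapt the Joyce--Preiss construction.

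We give a short self-contained proof. The measure is the law of a point chosen at random through a tree of packings, and its local entropy is bounded below by computing one expectation. The packings need neither prescribed weights nor any separation from one another.
\end{abstract}

\maketitle

\section{Introduction}

Entropy has been studied as a dimension of subsets since Bowen \cite{B} modelled a definition of it on Hausdorff dimension. In this analogy the local entropy of Brin and Katok \cite{BK} plays the part of the local dimension of a measure. The packing dimension of an analytic set in Euclidean space is determined by the upper local dimensions of the measures on it (see Cutler \cite{C}), and Feng and Huang \cite{FH} proved the corresponding variational principle for the packing entropy of a continuous map. Dou, Zheng and Zhou \cite{DZZ} extended it to amenable group actions.

The aim of this paper is to give a simpler proof of the variational principle of \cite{DZZ}.

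\subsection{Packing entropy and upper local entropy}\

Let a countably infinite discrete amenable group $G$ act continuously on a compact metric space $(X,d)$, and let $M(X)$ be the set of Borel probability measures on $X$. We fix non-empty finite sets $F_n\subseteq G$ with $|F_n|\to\infty$ and omit the sequence $\{F_n\}$ from the notation. It is not assumed to be increasing or F{\o}lner. We write $B_n(x,\varepsilon)$ and $\overline B_n(x,\varepsilon)$ for the open and closed balls of the metric
$$d_n(x,y)=\max_{g\in F_n}d(gx,gy),$$
which is continuous on $X\times X$.

\begin{definition}[\cite{FH,DZZ}]
Given $Z\subseteq X$, $N\in\N$, $\varepsilon>0$ and $s\ge0$, let $P(Z,N,\varepsilon,s)$ be the supremum of $\sum_i e^{-s|F_{n_i}|}$ over the finite or countable disjoint families $\{\overline B_{n_i}(x_i,\varepsilon)\}$ with $x_i\in Z$ and $n_i\ge N$. Put
\begin{align*}
P(Z,\varepsilon,s)&=\inf_{N}P(Z,N,\varepsilon,s)=\lim_{N\to\infty}P(Z,N,\varepsilon,s),\\
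\mathcal P(Z,\varepsilon,s)&=\inf\Big\{\sum_{i=1}^\infty P(Z_i,\varepsilon,s): Z\subseteq\bigcup_{i=1}^\infty Z_i\Big\}.
\end{align*}
Let $h^P_{top}(Z,\varepsilon)$ be the critical exponent, so that $\mathcal P(Z,\varepsilon,s)$ is infinite for smaller $s$ and zero for larger $s$. The {\it packing entropy} of $Z$ is
$$h^P_{top}(Z)=\lim_{\varepsilon\to0}h^P_{top}(Z,\varepsilon)=\sup_{\varepsilon>0}h^P_{top}(Z,\varepsilon).$$
\end{definition}

\begin{definition}[\cite{FH,DZZ}]
For $\mu\in M(X)$, $x\in X$ and $\varepsilon>0$, put
$$\overline h_\mu(x,\varepsilon)=\limsup_{n\to\infty}-\frac1{|F_n|}\log\mu(B_n(x,\varepsilon)).$$
This is a Borel function of $x$, since $x\mapsto\mu(B_n(x,\varepsilon))$ is lower semicontinuous, and it is non-increasing in $\varepsilon$. The {\it upper local entropy} of $\mu$ over a Borel set $Z$ is
$$\overline h^{loc}_\mu(Z)=\int_Z\lim_{\varepsilon\to0}\overline h_\mu(x,\varepsilon)\,d\mu(x).$$
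\end{definition}

The result to be proved is Theorem 1.3 of \cite{DZZ}.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{growth}
\lim_{n\to\infty}\frac{|F_n|}{\log n}=\infty.
\end{equation}
Then every non-empty Borel set $Z\subseteq X$ satisfies
$$h^P_{top}(Z)=\sup\{\overline h^{loc}_\mu(Z):\mu\in M(X),\ \mu(Z)=1\}.$$
\end{theorem}

As in \cite{DZZ}, the inequality $\le$ is obtained for all analytic sets, with measures carried by compact subsets (Proposition \ref{upper}). Apart from basic measure theory, we use only the classical fact that Borel sets are analytic, which the earlier proofs also use.

\subsection{Comparison with earlier proofs}\

The difficulty in Theorem \ref{main} is to find a measure of large local entropy. In \cite{FH,DZZ}, and in extensions such as \cite{XJY}, this is done by the method of Joyce and Preiss \cite{JP}. Each atom of a finite measure is replaced by a packing whose total weight is adjusted, by a separate lemma, to lie in a short interval just above the mass of the atom. All Bowen balls of one generation are kept disjoint, even after their centers are perturbed. One then bounds the accumulated errors in the masses, takes a weak$^*$ limit, and shows by a diagonal argument that its support lies in $Z$.

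That construction bounds the measure of balls at every point of the support. The theorem needs a bound only almost everywhere, and for this an average is enough. Let $D_1,\dots,D_m$ be disjoint Borel sets with positive weights $w_1,\dots,w_m$ of sum $W$, and choose an index $i$ with probability $w_i/W$. Then for {\it every} $\mu\in M(X)$,
\begin{equation}\label{mean}
\mathbb E\,\frac{\mu(D_i)}{w_i}=\frac1W\sum_{j=1}^m\mu(D_j)\le\frac1W.
\end{equation}
We make such choices repeatedly, from any packings of large total weight, and apply \eqref{mean} to the law $\mu$ of the limit point. The inequality already accounts for all the mass that other branches of the construction put into $D_i$. So the adjustment of weights, the separation of branches, the error estimates and the weak$^*$ limit are all unnecessary.

The other ingredients are known. Lemma \ref{kernel} is a standard exhaustion argument; compare \cite[Lemma 6]{GS} and \cite{S}. Trees of packings with large sums, built in the parameter space of an analytic set, are used by Garcia and Shmerkin \cite[proof of Theorem 3]{GS}, following Haase \cite{H}, to find compact subsets of non-$\sigma$-finite packing measure. Inequality \eqref{mean} is the usual bound on the mean of a likelihood ratio, familiar in entropy theory from \cite{AC}. Our contribution is the observation that this inequality, applied along such a tree, gives the required measure directly. For the lower bound we recast the covering argument of \cite{FH,DZZ} as an application of the Borel--Cantelli lemma.

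{\it Organization of the paper}. Section 2 restates the definition of packing entropy in a convenient form. Section 3 proves the two inequalities of Theorem \ref{main}.

\section{A property of amenable packing entropy}

Call a subset of $X$ {\it $(\varepsilon,s)$-small} if it can be covered by countably many sets $A$ with $P(A,\varepsilon,s)<\infty$. Subsets and countable unions of $(\varepsilon,s)$-small sets are $(\varepsilon,s)$-small.

\begin{proposition}\label{small}
Let $Z\subseteq X$ and $\varepsilon,s>0$. The set $Z$ is $(\varepsilon,s)$-small if $s>h^P_{top}(Z,\varepsilon)$, and it is not $(\varepsilon,s)$-small if $s<h^P_{top}(Z,\varepsilon)$.
\end{proposition}

\begin{proof}
In the first case $\mathcal P(Z,\varepsilon,s)=0$, which provides the cover. For the second, note that for $t>s$,
$$P(A,N,\varepsilon,t)\le P(A,N,\varepsilon,s)\,\sup_{n\ge N}e^{-(t-s)|F_n|}.$$
Thus $P(A,\varepsilon,s)<\infty$ implies $P(A,\varepsilon,t)=0$. If $Z$ is $(\varepsilon,s)$-small, it follows that $\mathcal P(Z,\varepsilon,t)=0$ for all $t>s$, and so $h^P_{top}(Z,\varepsilon)\le s$.
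\end{proof}

\section{Proof of the variational principle}

\subsection{Lower bound}

\begin{proposition}\label{lower}
Assume \eqref{growth}. If $Z\subseteq X$ is Borel and $\mu\in M(X)$, then $h^P_{top}(Z)\ge\overline h^{loc}_\mu(Z)$.
\end{proposition}

\begin{proof}
We may suppose that $h^P_{top}(Z)$ is finite. Fix $t>s>h^P_{top}(Z)$ and $\varepsilon>0$. Let $A$ be a set with $P(A,\varepsilon,s)<C<\infty$, and put
$$L_n=\{x\in A:\mu(B_n(x,3\varepsilon))\le e^{-t|F_n|}\}.$$
For large $n$, a disjoint family of balls $\overline B_n(x,\varepsilon)$ with centers in $L_n$ has at most $Ce^{s|F_n|}$ members. Take a maximal such family, and let $V_n$ be the union of the corresponding balls $B_n(x,3\varepsilon)$. Then
$$L_n\subseteq V_n\quad\text{and}\quad\mu(V_n)\le Ce^{-(t-s)|F_n|}.$$
These bounds are summable by \eqref{growth}. By the Borel--Cantelli lemma, every $x\in A$ outside a $\mu$-null set belongs to only finitely many $L_n$, and hence satisfies $\overline h_\mu(x,3\varepsilon)\le t$.

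By Proposition \ref{small}, countably many such sets $A$ cover $Z$. So $\overline h_\mu(x,3\varepsilon)\le t$ for $\mu$-almost every $x\in Z$. Letting $\varepsilon\to0$ along a sequence and integrating gives $\overline h^{loc}_\mu(Z)\le t$, and $t>h^P_{top}(Z)$ was arbitrary.
\end{proof}

\subsection{Upper bound}\

A non-empty subset of $X$ is {\it analytic} if it is a continuous image of $\N^\N$. Every non-empty Borel set is analytic \cite[Theorem 13.7]{K}. We give $\N^\N$ its usual complete metric, for which the cylinders form a countable base.

\begin{proposition}\label{upper}
If $Z\subseteq X$ is analytic and $0<s<h^P_{top}(Z)$, then there are a compact set $K\subseteq Z$ and $\mu\in M(X)$ with $\mu(K)=1$ and $\overline h^{loc}_\mu(K)\ge s$.
\end{proposition}

We first discard the part of $\N^\N$ on which the image is locally small.

\begin{lemma}\label{kernel}
If $Z$ is analytic and not $(\varepsilon,s)$-small, then there are a non-empty complete metric space $Y$ and a continuous map $\phi:Y\to Z$ such that $P(\phi(U),\varepsilon,s)=\infty$ for every non-empty open set $U\subseteq Y$.
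\end{lemma}

\begin{proof}
Let $\phi:\N^\N\to Z$ be a continuous surjection, and let $H$ be the union of the cylinders whose images are $(\varepsilon,s)$-small. This union is countable, so $\phi(H)$ is small. Hence the closed set $Y=\N^\N\setminus H$ is non-empty. If a cylinder $Q$ meets $Y$, then $\phi(Q)$ is not small. Since $\phi(Q)\subseteq\phi(Q\cap Y)\cup\phi(H)$, neither is $\phi(Q\cap Y)$, and in particular $P(\phi(Q\cap Y),\varepsilon,s)=\infty$. Every non-empty open subset of $Y$ contains such a set $Q\cap Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Choose $\varepsilon>0$ with $s<h^P_{top}(Z,\varepsilon)$. By Proposition \ref{small}, we may take $Y$ and $\phi$ as in Lemma \ref{kernel}.

\smallskip
{\bf Step 1.} Build a tree of packings.

We define a rooted tree level by level, attaching a non-empty open set $U_u\subseteq Y$ to each vertex $u$. The root has level $0$ and its set is $Y$. Let $u$ have level $k-1$, where $k\ge1$. Since $P(\phi(U_u),\varepsilon,s)=\infty$, there is a finite disjoint family of balls
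$$D_v=\overline B_{n_v}(\phi(y_v),\varepsilon),\qquad v\in S(u),$$
with $y_v\in U_u$ and $n_v\ge k$, whose weights $w_v=e^{-s|F_{n_v}|}$ satisfy
$$W_u:=\sum_{v\in S(u)}w_v\ge2^k.$$
The indices $v\in S(u)$ are new vertices, the children of $u$. For each of them, use the continuity of $\phi$ to choose an open neighborhood $U_v$ of $y_v$ with
\begin{equation}\label{nbhd}
\overline{U_v}\subseteq U_u,\qquad \operatorname{diam}U_v\le 1/k,\qquad \phi(U_v)\subseteq B_{n_v}(\phi(y_v),\varepsilon/2).
\end{equation}

\smallskip
{\bf Step 2.} Choose a random point.

Let $v_0,v_1,v_2,\dots$ be the random path that starts at the root and moves from $u$ to $v\in S(u)$ with probability $w_v/W_u$. By \eqref{nbhd} and completeness, $\bigcap_kU_{v_k}=\bigcap_k\overline{U_{v_k}}$ consists of one point $y$. Put $\xi=\phi(y)\in Z$.

Two paths that agree up to level $k$ give points $y$ at distance at most $1/k$, so $\xi$ is a continuous function of the path. The space of paths is compact because each $S(u)$ is finite. Therefore the range of $\xi$ is a compact set $K\subseteq Z$, and the law $\mu$ of $\xi$ is a Borel probability measure with $\mu(K)=1$.

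\smallskip
{\bf Step 3.} Estimate the local entropy.

Let $u$ have level $k-1$. The measure $\mu$ is not random and the balls $D_v$, $v\in S(u)$, are disjoint, so
$$\mathbb E\Big[\frac{\mu(D_{v_k})}{w_{v_k}}\ \Big|\ v_{k-1}=u\Big]
=\sum_{v\in S(u)}\frac{w_v}{W_u}\cdot\frac{\mu(D_v)}{w_v}\le\frac1{W_u}\le2^{-k}.$$
Hence $\sum_{k\ge1}\mu(D_{v_k})/w_{v_k}$ has finite expectation, and almost surely $\mu(D_{v_k})\le w_{v_k}$ for all large $k$. Since $\xi\in\phi(U_{v_k})$, the last condition in \eqref{nbhd} gives $B_{n_{v_k}}(\xi,\varepsilon/2)\subseteq D_{v_k}$. As $n_{v_k}\ge k$, we conclude that almost surely
$$\mu(B_n(\xi,\varepsilon/2))\le e^{-s|F_n|}\quad\text{for infinitely many }n.$$
Because $\xi$ has law $\mu$, this gives $\overline h_\mu(x,\varepsilon/2)\ge s$ for $\mu$-almost every $x$. Thus $\overline h^{loc}_\mu(K)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The supremum is non-negative, since $Z$ carries a Dirac measure, and it is at most $h^P_{top}(Z)$ by Proposition \ref{lower}. By Proposition \ref{upper} it is at least $s$ whenever $0<s<h^P_{top}(Z)$.
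\end{proof}

\begin{remark}
\begin{enumerate}
\item We never compare $d_n$ with $d_m$ for $m\ne n$. In Steps 2 and 3 of the proof of \cite[Proposition 3.4]{DZZ}, balls with different parents inherit their disjointness from the preceding generation. This is immediate when $\{F_n\}$ is increasing, but seems to need a further argument otherwise. In the proof above such balls may overlap.
\item The action enters only through the continuity of the metrics $d_n$. Taking $d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy)$ for a continuous map $T:X\to X$, and $n$ in place of $|F_n|$, Propositions \ref{lower} and \ref{upper} also give both parts of \cite[Theorem 1.3]{FH}: the variational principle, and the approximation of the packing entropy of an analytic set by that of its compact subsets.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} P. H. Algoet and T. M. Cover, A sandwich proof of the Shannon--McMillan--Breiman theorem, Ann. Probab. 16 (1988), 899--909.

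\bibitem{B} R. Bowen, Topological entropy for noncompact sets, Trans. Amer. Math. Soc. 184 (1973), 125--136.

\bibitem{BK} M. Brin and A. Katok, On local entropy, in: Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 30--38.

\bibitem{C} C. D. Cutler, Strong and weak duality principles for fractal dimension in Euclidean space, Math. Proc. Cambridge Philos. Soc. 118 (1995), 393--410.

\bibitem{DZZ} D. Dou, D. Zheng and X. Zhou, Packing topological entropy for amenable group actions, Ergodic Theory Dynam. Systems 43 (2023), 480--514. References are to the arXiv version, arXiv:2010.14719.

\bibitem{FH} D.-J. Feng and W. Huang, Variational principles for topological entropies of subsets, J. Funct. Anal. 263 (2012), 2228--2254.

\bibitem{GS} I. Garcia and P. Shmerkin, On packing measures and a theorem of Besicovitch, Proc. Amer. Math. Soc. 142 (2014), 2661--2669; arXiv:1205.6224.

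\bibitem{H} H. Haase, Non-$\sigma$-finite sets for packing measure, Mathematika 33 (1986), 129--136.

\bibitem{JP} H. Joyce and D. Preiss, On the existence of subsets of finite positive packing measure, Mathematika 42 (1995), 15--24.

\bibitem{K} A. S. Kechris, Classical Descriptive Set Theory, Graduate Texts in Math. 156, Springer, 1995.

\bibitem{S} S. Solecki, Covering analytic sets by families of closed sets, J. Symbolic Logic 59 (1994), 1022--1031.

\bibitem{XJY} Z. Xiao, H. Jia and Z. Yin, Scaled packing pressures on subsets for amenable group actions, arXiv:2407.13202.

\end{thebibliography}

\end{document}
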